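\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RN}{\mathcal{R}_{\mathrm{N}}}
\newcommand{\RD}{\mathcal{R}_{\mathrm{D}}}
\newcommand{\CB}{\mathcal{C}^{\mathrm{blind}}_{\mathrm{NN}}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{The Cost of Transmitter Blindness in Broadcast Erasure Channels with Random Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-user broadcast erasure channels in which each receiver has cached a random part of the other user's message. The transmitter may or may not know each cache's indices, and may or may not get each link's delayed state. For all sixteen combinations and all parameters, we decide whether missing cache indices reduce the capacity region. With feedback from both receivers they never do, which removes the symmetry assumption of Vahid, Lin, Wang and Lai. With feedback from one receiver, its own indices suffice, and the other receiver may stay silent. Outside degenerate cases, a strict loss occurs for every code if those indices are missing, or if there is no feedback and the weaker receiver's indices are missing. In particular, the known outer bound for blind index coding over erasure links is not tight. For that problem we give a multi-letter capacity formula and a converse for linear codes that determines their entire rate region in an explicit parameter range. We also show that nonlinear codes can beat all linear codes, and that the loss vanishes as the packet length grows.
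\end{abstract}

\section{Introduction}

A receiver that already holds part of another user's file can cancel interference, so that one transmission serves two users. Coded caching and index coding usually exploit this by tailoring each transmission to the cache contents. When caches are filled at random, the transmitter learns those contents only if the receivers report them. Channel state feedback competes for the same uplink, and it is natural to ask which reports are needed.

We answer this question for two receivers connected to the transmitter by independent erasure links. The transmitter is \emph{non-blind}, \emph{semi-blind} or \emph{blind} if it knows the cache indices of both, one or neither of the receivers. The scenarios DD, DN and NN refer to delayed state feedback from both, one or neither of them.

\head{Related Work and Literature Review}: Ghorbel, Kobayashi and Yang~\cite{GKY} found the capacity region with a non-blind transmitter under DD. Kao, Maddah-Ali and Avestimehr~\cite{KMA} introduced blind index coding. They showed that, over erasure links, it helps to superpose repeated uncoded bits of one message on random combinations of the other.

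The closest work is that of Vahid, Lin, Wang and Lai~\cite{VLWL}. They found the non-blind region under NN and showed that the weaker receiver's indices suffice to attain it. They also attained the region of~\cite{GKY} with less information in three situations: a blind transmitter under DD with symmetric parameters, a semi-blind transmitter under DN with one full cache, and a non-blind transmitter under DN. The last two build on the one-sided feedback scheme of~\cite{LWV}. For a blind transmitter under NN, they obtained matching bounds in special cases and left the general problem open. Their outer bounds all hold for non-blind transmitters, and so cannot detect a loss due to blindness.

Our feedback protocols use block-Markov coding with backward decoding in the manner of Shayevitz and Wigger~\cite{SW}. Our converses use the derivative identities behind the area theorem~\cite{MMU}. The linear converse refines the Hessian computation of Dughmi, Roughgarden and Yan~\cite{DRY} for matroid rank functions. Advantages of nonlinear codes are known in ordinary index coding~\cite{LS} and for graceful degradation over erasure channels~\cite{RP}.

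\head{Contributions}: Our main result, Theorem~\ref{thm:main}, gives necessary and sufficient conditions for attaining the non-blind region in every scenario. It covers all parameters and all codes, and is summarized in Table~\ref{tab}. We then examine the open NN problem. We reduce it to a point-to-point problem (Theorem~\ref{thm:seed}) and identify when the inner bound of~\cite{VLWL} is optimal among linear codes (Theorem~\ref{thm:lin}). Finally, we show that both nonlinear codes and long packets change the answer (Theorems~\ref{thm:nonlin} and~\ref{thm:packet}). We do not obtain a single-letter formula for the capacity region in the cases where blindness causes a loss.

\begin{table}[ht]
\centering
\caption{Capacity regions for $\delta_1\ne\delta_2$ and all $\delta_i,\epsilon_i$ in $(0,1)$}
\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Feedback from & Cache indices & Region & Previously known\\
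\hline\hline
both & any & $\RD$ & non-blind transmitter~\cite{GKY}\\
\hline
$\Rx_i$ only & known for $\Rx_i$ & $\RD$ & non-blind transmitter~\cite{VLWL}\\
\hline
$\Rx_i$ only & unknown for $\Rx_i$ & $\subsetneq\RD$ & $\subseteq\RD$\\
\hline
neither & known for the weaker receiver & $\RN$ & $\RN$~\cite{VLWL}\\
\hline
neither & unknown for the weaker receiver & $\subsetneq\RN$ & $\subseteq\RN$\\
\hline
\end{tabular}
\end{table}

\head{Paper Organization}: Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:conv}--\ref{sec:lin} and the appendices contain the proofs, and Section~\ref{sec:end} lists what remains open.

\section{Problem Formulation}\label{sec:model}

We use the model of~\cite{VLWL}. The messages $W_i\in\mathbb{F}_2^{m_i}$, $i=1,2$, are independent and uniform. Message $W_i$ is to be delivered to $\Rx_i$ in $n$ slots. We write $\bar i=3-i$, and logarithms are binary.

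\head{Channel model:} In slot $t$ the transmitter sends $X[t]\in\mathbb{F}_2$, and $\Rx_i$ observes $S_i[t]$ and $Y_i[t]=S_i[t]X[t]$. The states are independent across slots and links, with $\Pr(S_i[t]=0)=\delta_i<1$. Put
\[
p_i=1-\delta_i,\qquad p_{12}=1-\delta_1\delta_2 .
\]
Under NN we label the users so that $\delta_1\le\delta_2$, and set $\lambda=p_2/p_1$. Under DN the receiver that feeds back is $\Rx_1$, and the erasure probabilities are not ordered.

\head{Receiver side-information:} $\Rx_i$ caches each bit of $W_{\bar i}$ independently with probability $1-\epsilon_i$. It knows the index set $E_i$ of the cached bits and their values, together denoted $W_{\bar i|i}$. The index sets, states and messages are mutually independent.

\head{Encoding and decoding:} The input $X[t]$ is a function of the messages, of the index sets reported to the transmitter, and of the fed-back states of earlier slots. As the protocols of~\cite{VLWL} require, whatever is reported to the transmitter is also known to both receivers. A pair $(R_1,R_2)$ is achievable if there are codes with $m_i/n\to R_i$ and vanishing average error probability. Encoders are deterministic without loss of generality, since any randomness can be fixed. An NN code is \emph{linear} if $X^n$ is $\mathbb{F}_2$-linear in $(W_1,W_2)$ for each value of the reported indices.

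\head{Capacity region:} This is the closure of the set of achievable pairs. The two benchmarks are the following sets of nonnegative pairs:
\begin{align}
\RN&:\quad R_1+\epsilon_1R_2\le p_1, & \lambda\epsilon_2R_1+R_2&\le p_2;\label{eq:RN}\\
\RD&:\quad R_1+\epsilon_1\frac{p_1}{p_{12}}R_2\le p_1, & \epsilon_2\frac{p_2}{p_{12}}R_1+R_2&\le p_2.\label{eq:RD}
\end{align}
We use two known results. First, the non-blind capacity region under NN is $\RN$, and it is attained when only $E_2$ is known~\cite[Theorem~1 and Corollary~1]{VLWL}. Second, the non-blind capacity region under DD is contained in $\RD$ (\cite[Theorem~1]{GKY}, restated for this model in~\cite[Lemma~1]{VLWL}). These regions remain outer bounds when the transmitter knows less.

\head{Notation:} For a vector $X$, let $X_{[x]}$ be the output of an independent erasure channel that keeps each coordinate of $X$ with probability $x$. This output includes the erasure pattern.

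\section{Main Results}\label{sec:main}

\subsection{Statement of the Main Results}

We begin with the classification.

\begin{theorem}\label{thm:main}
Let $\delta_1,\delta_2\in[0,1)$ and $\epsilon_1,\epsilon_2\in[0,1]$.

\noindent{\bf Case A} (DD): The capacity region is $\RD$, even with a blind transmitter.

\noindent{\bf Case B} (DN, feedback from $\Rx_1$): The capacity region is $\RD$ if and only if the transmitter knows $E_1$, or $\epsilon_1\in\{0,1\}$, or $\delta_1\delta_2=0$. Otherwise there is $\eta>0$ such that every achievable pair satisfies
\begin{equation}\label{eq:gapDN}
R_1+\Big(\epsilon_1\frac{p_1}{p_{12}}+\eta\Big)R_2\le p_1 .
\end{equation}

\noindent{\bf Case C} (NN, $\delta_1\le\delta_2$): The capacity region is $\RN$ if and only if the transmitter knows $E_2$, or $\epsilon_2\in\{0,1\}$, or $\delta_1\in\{0,\delta_2\}$. Otherwise there is $\eta>0$ such that every achievable pair satisfies
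\begin{equation}\label{eq:gapNN}
(\lambda\epsilon_2+\eta)R_1+R_2\le p_2 .
\end{equation}
\end{theorem}

\begin{remark}[Whose feedback]
Case B of~\cite[Theorem~2]{VLWL} assumes one full cache. Its wording takes the feedback from the other receiver, whereas its proof uses feedback from the receiver with the full cache. Theorem~\ref{thm:main} shows that the distinction matters. The version proved there is correct, and the other version fails for nondegenerate parameters.
\end{remark}

We next describe the region in the lossy part of Case C. A \emph{seed} is any map $f:\mathbb{F}_2^k\to\mathbb{F}_2^N$ with $k\ge1$ and $N\ge0$. For $W$ uniform on $\mathbb{F}_2^k$, define
\begin{align*}
A_f&=I\big(W;f(W)_{[p_2]}\,\big|\,W_{[1-\epsilon_2]}\big), & B_f&=H\big(W\,\big|\,f(W)_{[p_1]}\big),\\
\kappa_f&=\min\Big\{\epsilon_2,\ \frac{A_f+\lambda B_f}{k}\Big\}, & \rho_f&=\frac{k}{N+B_f/p_1}.
\end{align*}
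Here $A_f$ is the interference that the seed creates at the weaker receiver, and $B_f$ is what it leaves undelivered to the stronger one. Let $\mathcal{R}(f)$ be the set of nonnegative pairs with
\begin{equation}\label{eq:Rf}
R_1\le\rho_f,\qquad \kappa_fR_1+R_2\le p_2,\qquad R_1+\epsilon_1R_2\le p_1 .
\end{equation}

\begin{theorem}\label{thm:seed}
The blind capacity region $\CB$ under NN is the closure of $\bigcup_f\mathcal{R}(f)$. It is unchanged if the transmitter learns $E_1$. Restricting to linear codes amounts to restricting to linear seeds.
\end{theorem}

For linear codes, the smallest interference cost $\kappa_f$ can be found exactly.

\begin{theorem}\label{thm:lin}
Consider NN with $E_2$ unknown, $0<\delta_1<\delta_2<1$ and $0<\epsilon_2<1$. Let $d$ be the least positive integer with $\delta_1^d\le\epsilon_2\delta_2^d$, and put
\[
\kappa_d=\epsilon_2(1-\delta_2^d)+\lambda\delta_1^d,\qquad \rho_d=\frac{p_1}{dp_1+\delta_1^d}.
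\]
Every pair achievable with linear codes satisfies
\begin{equation}\label{eq:lin}
\kappa_dR_1+R_2\le p_2,\qquad R_1+\epsilon_1R_2\le p_1 .
\end{equation}
Every nonnegative pair satisfying \eqref{eq:lin} and $R_1\le\rho_d$ is achievable with linear codes. In particular, if $\delta_1\le\epsilon_2\delta_2$, the entire linear capacity region is
\begin{equation}\label{eq:lin1}
\lambda\big(\epsilon_2+\delta_1(1-\epsilon_2)\big)R_1+R_2\le p_2,\qquad R_1+\epsilon_1R_2\le p_1 .
\end{equation}
\end{theorem}

\begin{remark}[The role of repetition]
The optimal seed repeats one bit $d$ times, as proposed in~\cite{KMA}. The main new content of Theorem~\ref{thm:lin} is the converse. For $\epsilon_1=0$, the region \eqref{eq:lin1} is the inner bound of~\cite[Theorem~4]{VLWL}. Since $\kappa_j-\kappa_{j+1}=p_2(\delta_1^j-\epsilon_2\delta_2^j)$, that inner bound is optimal among linear codes exactly when $\delta_1\le\epsilon_2\delta_2$.
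\end{remark}

One might expect \eqref{eq:lin} to hold for all codes. It does not.

\begin{theorem}\label{thm:nonlin}
Let $\delta_1=1-2s$, $\delta_2=1-s$ and $\epsilon_2=(\delta_1/\delta_2)^3$, with $\epsilon_1$ arbitrary. For all sufficiently small $s>0$, the region $\CB$ contains pairs that violate \eqref{eq:lin}.
\end{theorem}

The binary alphabet is also a real restriction for a blind transmitter.

\begin{theorem}\label{thm:packet}
Let channel inputs and message symbols be $L$-bit packets, erased and cached as units, and measure rates in packets per slot. For all parameters, a blind transmitter under NN achieves $(1+4/\sqrt L)^{-1}\RN$ with linear codes.
\end{theorem}

\subsection{Illustration of the Results}

Take $\delta_1=1/4$ and $\delta_2=1/2$ under NN. If $\epsilon_2=1/2$, then $d=1$. Each bit sent to $\Rx_1$ costs $\Rx_2$ one third of a bit when $E_2$ is known, and $5/12$ of a bit under the best blind linear code.

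If $\epsilon_2=1/5$, then $d=3$. The non-blind cost is $0.133$, the cost in \eqref{eq:lin1} is $0.267$, and the optimal blind linear cost is $\kappa_3\approx0.185$. When also $\epsilon_1=1$, the corner of \eqref{eq:lin} has $R_1\approx0.307<\rho_3\approx0.331$, so the whole linear region is again determined.

\subsection{Organization of the Proofs}

Section~\ref{sec:conv} proves the converse parts of Theorems~\ref{thm:main} and~\ref{thm:seed}, and Section~\ref{sec:ach} proves their achievability parts. Section~\ref{sec:lin} proves Theorem~\ref{thm:lin}. The last two theorems are proved in the appendices.

\section{Converse Proofs for Theorems~\ref{thm:main} and~\ref{thm:seed}}\label{sec:conv}

\subsection{Reduction to Seeds}\label{sec:red}

Consider NN codes achieving $(R_1,R_2)$, with $E_2$ unknown and $E_1$ possibly known. We may assume $R_1>0$. Put $V=(W_2,E_1)$, which is independent of $W_1$. For each value $v$ of $V$, the encoder is a seed $f_v:W_1\mapsto X^n$. Fano's inequality at the two receivers gives
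\begin{align*}
m_2&\le I(W_2;Y_2^n|S_2^n,W_{1|2},E_1)+n\xi_n\le np_2-\E A_{f_V}+n\xi_n,\\
\E B_{f_V}&=H(W_1|V,Y_1^n,S_1^n)\le n\xi_n,
\end{align*}
with $0<\xi_n\to0$. Hence some $f=f_v$ satisfies
\[
A_f+B_f/\sqrt{\xi_n}\le np_2-m_2+n\xi_n+n\sqrt{\xi_n}.
\]
For this seed, $B_f=o(n)$ and $A_f\le np_2-m_2+o(n)$. Therefore $\rho_f\to R_1$ and $\kappa_fR_1+R_2\le p_2+o(1)$. The last inequality in \eqref{eq:Rf} follows from \eqref{eq:RN}. Thus $(1-o(1))(R_1,R_2)\in\mathcal{R}(f)$.

If the code is linear, then $f_v$ is a linear map plus a constant, and the constant affects neither $A_f$ nor $B_f$. This proves the converse of Theorem~\ref{thm:seed}.

\subsection{An Obstruction to Bilinear Equivocation}

A \emph{system} consists of jointly distributed finite random variables $W=(w_1,\dots,w_m)\in\{0,1\}^m$ and $Z$, together with a vector $X$ that is a function of $(W,Z)$. We do not assume that $W$ is uniform. Define
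\begin{equation}\label{eq:F}
F(x,y)=H\big(W\,\big|\,Z,X_{[x]},W_{[1-y]}\big).
\end{equation}
Differentiating in the erasure probability of one coordinate at a time gives
\begin{align}
\partial_xF&=-\sum_tH\big(X_t\,\big|\,Z,(X_{\sim t})_{[x]},W_{[1-y]}\big),\notag\\
\partial_yF&=\sum_jH\big(w_j\,\big|\,Z,X_{[x]},(W_{\sim j})_{[1-y]}\big),\label{eq:dy}
\end{align}
where $\sim$ denotes omission of a coordinate. Conditioning reduces entropy, so $F$ is convex in each variable separately. As $F(x,0)=0$, we obtain
\begin{equation}\label{eq:bil}
F(x,y)\le y\Big[\Big(1-\frac x\theta\Big)F(0,1)+\frac x\theta F(\theta,1)\Big],\qquad 0\le x\le\theta .
\end{equation}

Attaining a non-blind outer bound will force near equality in \eqref{eq:bil}. The next lemma excludes this for a code that corrects a positive fraction of erasures. In it, $o(m)$ denotes a quantity whose ratio to $m$ tends to zero along the sequence.

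\begin{lemma}\label{lem:rigid}
Fix $c>0$, $0<x_0<\theta<1$ and $0<y_0<1$. No sequence of systems satisfies
\[
F(0,1)\le cm+o(m),\quad F(\theta,1)=o(m),\quad F(x_0,y_0)\ge cm\,y_0\Big(1-\frac{x_0}\theta\Big)-o(m).
\]
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. We show that the posterior variance of $W$ then decays too slowly in $x$ to vanish at $\theta$.

\step{Step 1: $F$ is nearly bilinear.} By \eqref{eq:bil}, there is a constant $\xi=o(m)$ such that $cm\,y(1-x/\theta)-F(x,y)+\xi$ is nonnegative on $[0,\theta]\times[0,1]$. This function is concave in each variable and is $o(m)$ at $(x_0,y_0)$. A nonnegative concave function on an interval is at most a fixed multiple of its value at a fixed interior point. Using this once in each variable gives, uniformly on the rectangle,
\begin{equation}\label{eq:flat}
F(x,y)=cm\,y(1-x/\theta)+o(m).
\end{equation}

\step{Step 2: two near-independence properties.} Fix a large integer $N$, and put $h=\theta/N$ and $M=\lfloor1/h\rfloor-N$. Independently give each coordinate of $X$ each of the labels $0,\dots,N+M-1$ with probability $h$, and no label with the remaining probability. Let $Q_\ell$ collect the coordinates with label $\ell$. Let $O_r$ consist of $Z$, $W_{[1/2]}$, all the labels, and $Q_0,\dots,Q_{r-1}$. Then $H(W|O_r)=F(rh,\frac12)$.

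For $r\le N$, we have $\sum_jH(w_j|O_r)=\frac12\partial_yF(rh,\frac12)$ by \eqref{eq:dy}. By convexity this is at most $F(rh,1)-F(rh,\frac12)$. Hence \eqref{eq:flat} gives
\begin{equation}\label{eq:TC}
\sum_jH(w_j|O_r)-H(W|O_r)=o(m).
\end{equation}
For $r\le N-2$ and distinct $\ell,\ell'\ge r$, the fact that $X$ is a function of $(W,Z)$ gives
\begin{equation}\label{eq:pair}
I(Q_\ell;Q_{\ell'}|O_r)=F(rh,\tfrac12)-2F((r+1)h,\tfrac12)+F((r+2)h,\tfrac12)=o(m).
\end{equation}

\step{Step 3: near orthogonality.} Regard $W$ as a vector in $\mathbb{R}^m$. Fix $r\le N-2$, and for $\ell\ge r$ set
\[
D_\ell=\E[W|O_r,Q_\ell]-\E[W|O_r].
\]
For distinct $\ell,\ell'$, draw $W'$ from the conditional law of $W$ given $(O_r,Q_{\ell'})$, using fresh randomness. The pair $(W',O_r)$ has the same law as $(W,O_r)$. Subadditivity of entropy and data processing give
\begin{align*}
\sum_jI(w'_j;Q_\ell|O_r)&\le\sum_jH(w_j|O_r)-H(W'|O_r,Q_\ell)\\
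&\le\sum_jH(w_j|O_r)-H(W|O_r)+I(Q_{\ell'};Q_\ell|O_r)=o(m),
\end{align*}
where the last step uses \eqref{eq:TC} and \eqref{eq:pair}. Moreover,
\[
\E[W'|O_r,Q_\ell]-\E[W'|O_r]=\E[D_{\ell'}|O_r,Q_\ell].
\]
Pinsker's inequality in each coordinate now yields $\E\|\E[D_{\ell'}|O_r,Q_\ell]\|^2=o(m)$. The vector $D_\ell$ is a function of $(O_r,Q_\ell)$ and $\|D_\ell\|^2\le m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:orth}
\big|\E\langle D_\ell,D_{\ell'}\rangle\big|=o(m).
\end{equation}

\step{Step 4: decay of the variance.} Let $v_r=\E\|W-\E[W|O_r]\|^2$. By symmetry of the labels,
\[
\E\langle W-\E[W|O_r],D_\ell\rangle=\E\|D_\ell\|^2=v_r-v_{r+1}.
\]
Together with \eqref{eq:orth}, this gives
\[
0\le\E\Big\|W-\E[W|O_r]-\sum_{\ell=r}^{r+M-1}D_\ell\Big\|^2=v_r-M(v_r-v_{r+1})+o(m).
\]
Iterating over $r=0,\dots,N-2$, we get
\begin{equation}\label{eq:decay}
v_{N-1}\ge(1-1/M)^{N-1}v_0-o(m).
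\end{equation}

A bit with variance $\sigma^2$ has entropy between $4\sigma^2$ and $2\sigma$. Hence \eqref{eq:flat} and \eqref{eq:TC} give
\[
v_0\ge\frac{F(0,\frac12)^2}{4m}=\frac{c^2m}{16}+o(m),\qquad
v_{N-1}\le\frac14\sum_jH(w_j|O_{N-1})=\frac{cm}{8N}+o(m).
\]
Substitute these in \eqref{eq:decay}, divide by $m$, and pass to the limit along the sequence. The result is $c(1-1/M)^{N-1}\le2/N$. As $N\to\infty$, the left side tends to $ce^{-\theta/(1-\theta)}>0$, a contradiction.
\end{proof}

\subsection{Strict Loss in Case C}

Assume $0<\delta_1<\delta_2<1$ and $0<\epsilon_2<1$, with $E_2$ unknown. By Section~\ref{sec:red}, the bound \eqref{eq:gapNN} follows once we show $\inf_f\kappa_f>\lambda\epsilon_2$.

A seed defines a system with $W$ uniform, $m=k$, $X=f(W)$ and $Z$ constant. For this system,
\begin{equation}\label{eq:seedF}
F(0,y)=yk,\qquad F(p_1,1)=B_f,\qquad F(p_2,\epsilon_2)=\epsilon_2k-A_f .
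\end{equation}
Applying \eqref{eq:bil} with $\theta=p_1$ gives
\[
A_f+\lambda B_f\ge\lambda\epsilon_2k+\lambda(1-\epsilon_2)B_f .
\]
So $\kappa_f\ge\lambda\epsilon_2$. Suppose $\kappa_f\to\lambda\epsilon_2$ along a sequence of seeds. Since $\lambda\epsilon_2<\epsilon_2$, we get $B_f=o(k)$ and $F(p_2,\epsilon_2)=\epsilon_2(1-\lambda)k+o(k)$. This contradicts Lemma~\ref{lem:rigid} with $c=1$, $\theta=p_1$ and $(x_0,y_0)=(p_2,\epsilon_2)$, and proves \eqref{eq:gapNN}.

The pair $(R_1,p_2-\lambda\epsilon_2R_1)$ lies in $\RN$ for $0<R_1\le p_1-p_2$ and violates \eqref{eq:gapNN}. The inclusion is therefore strict.

\subsection{Strict Loss in Case B}

Assume $\delta_1,\delta_2,\epsilon_1\in(0,1)$, with $E_1$ unknown and $E_2$ possibly known. Put $\mu=p_1/p_{12}<1$. The input now depends on the states of $\Rx_1$. It does not depend on those of $\Rx_2$, so we apply Lemma~\ref{lem:rigid} to the symbols that $\Rx_1$ missed.

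Write $W=W_2$, $m=m_2$ and $V=(W_1,E_2)$. Form the system with
\[
Z=(V,S_1^n,Y_1^n),\qquad X_t=(1-S_1[t])X[t],
\]
and define $a(y)=H(Y_1^n|V,S_1^n,W_{[1-y]})$. As $E_1$ is independent of the input, Fano's inequality at the two receivers gives
\[
a(\epsilon_1)\le np_1-m_1+o(n),\qquad F(p_2,1)=o(n).
\]
If \eqref{eq:gapDN} fails for every $\eta>0$, there are achievable pairs with $R_2>0$ and $p_1-R_1<(\mu\epsilon_1+\eta)R_2$ for arbitrarily small $\eta$. Choosing a long enough code for each pair, we get a sequence of systems with
\begin{equation}\label{eq:DNhyp}
a(\epsilon_1)\le\mu\epsilon_1m+o(m),\qquad F(p_2,1)=o(m).
\end{equation}

Let $h_t=H(X[t]\,|\,V,S_1^{t-1},Y_1^{t-1},W_{[1-y]})$. The states from slot $t$ onward are independent of $X[t]$ and of these conditioning variables. Consequently,
\[
a(y)=p_1\sum_th_t,\qquad H(X_t|Z,W_{[1-y]})\le\delta_1h_t .
\]
We have $F(0,y)=ym-a(y)$, and subadditivity gives $F(0,y)-F(x,y)\le x\delta_1\sum_th_t$. Therefore
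\begin{equation}\label{eq:DNlow}
F(x,y)\ge ym-\Big(1+\frac{x\delta_1}{p_1}\Big)a(y).
\end{equation}

Note that $1+p_2\delta_1/p_1=1/\mu$. At $(x,y)=(p_2,1)$, the bounds \eqref{eq:DNhyp} and \eqref{eq:DNlow} give $a(1)\ge\mu m-o(m)$, and hence
\[
F(0,1)\le(1-\mu)m+o(m).
\]
At $(x,y)=(p_2/2,\epsilon_1)$ they give
\[
F(p_2/2,\epsilon_1)\ge\tfrac12\epsilon_1(1-\mu)m-o(m).
\]
This contradicts Lemma~\ref{lem:rigid} with $c=1-\mu$ and $\theta=p_2$, and proves \eqref{eq:gapDN}. Finally, $(p_1-\mu\epsilon_1R_2,R_2)$ lies in $\RD$ for small $R_2>0$ and violates \eqref{eq:gapDN}.

\section{Achievability Proofs for Theorems~\ref{thm:main} and~\ref{thm:seed}}\label{sec:ach}

All random matrices below are independent and uniform over $\mathbb{F}_2$, and are fixed at the end by averaging. It suffices to treat positive rates that satisfy the relevant inequalities strictly. We use $\gamma>0$ for a small slack. Every count is a sum of independent contributions from bits or slots, and is stated up to an $o(n)$ error that holds with probability tending to one.

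\begin{lemma}\label{lem:hash}
Let $u\in\mathcal{U}\subseteq\mathbb{F}_2^N$ and $v\in\mathcal{V}$, and let $G$ be a uniform matrix with $N$ rows, independent of $(u,v,\mathcal{U},\mathcal{V})$. A decoder that knows $G$, $\mathcal{U}$, $\mathcal{V}$ and $u+Gv$ recovers $v$ with error probability at most $|\mathcal{U}||\mathcal{V}|2^{-N}$.
\end{lemma}
\begin{proof}
If $v'\ne v$, then $G(v-v')$ is uniform. Take a union bound over $(u',v')\in\mathcal{U}\times\mathcal{V}$.
\end{proof}

We always apply the lemma to the $np_i$ slots received by $\Rx_i$. It succeeds when $\log|\mathcal{U}|+\log|\mathcal{V}|$ is below $np_i$ by a positive multiple of $n$.

\subsection{No Feedback: Theorem~\ref{thm:seed} and Case C}

\step{Achievability protocol:} Fix a seed $f$ and split $W_1$ into $\nu=\lfloor nR_1/k\rfloor$ groups of $k$ bits. Build a sequence $U$ of length $n$ from two segments followed by zeros. Segment~a applies $f$ to each group. Segment~b holds $t_b=\lceil\nu(B_f+\gamma)/p_1\rceil$ random linear combinations of $W_1$. Both fit because $R_1<\rho_f$. The transmitter sends $X^n=U+GW_2$.

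\step{Decoding at $\Rx_2$:} By conditional typicality over the $\nu$ independent groups, its cache confines the received part of Segment~a to a list of $2^{\nu A_f+o(n)}$ sequences. Segment~b adds $p_2t_b$ unknown bits. Alternatively, all of $U$ is determined by the $n\epsilon_2R_1$ uncached bits of $W_1$. The smaller of these two lists has
\[
\log|\mathcal{U}|\le n(\kappa_fR_1+O(\gamma)).
\]
With $\log|\mathcal{V}|=nR_2$, Lemma~\ref{lem:hash} recovers $W_2$.

\step{Decoding at $\Rx_1$:} Here $\log|\mathcal{U}|\le nR_1$ and $\log|\mathcal{V}|=n\epsilon_1R_2$, so this receiver also recovers $W_2$ and subtracts $GW_2$. Segment~a then confines $W_1$ to a list of size $2^{\nu B_f+o(n)}$. The $\nu(B_f+\gamma)$ combinations received in Segment~b identify $W_1$ within that list.

The code is blind, and it is linear if $f$ is. This completes the proof of Theorem~\ref{thm:seed}.

For Case C, the empty seed ($N=0$) has $\rho_f=p_1$ and $\kappa_f=\min\{\epsilon_2,\lambda\}$. It attains $\RN$ if $\delta_1=\delta_2$ or $\epsilon_2\in\{0,1\}$. If $\delta_1=0$, the identity seed has $\rho_f=1$ and $\kappa_f=\lambda\epsilon_2$, and attains $\RN$. The case of known $E_2$ is~\cite[Corollary~1]{VLWL}.

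\subsection{The Block Structure for Feedback}

We send $J$ independent pairs of sub-messages, with $nR_1$ and $nR_2$ bits, in $J$ blocks of length $n$. In block $b$, the transmitter forms a \emph{fresh signal} $U_b\in\mathbb{F}_2^n$ from that block's sub-messages. At the end of the block it forms a \emph{pool} $P_b$, a list of bits padded to a fixed length $O(n)$. The input in block $b$ is
\[
U_b+G_bP_{b-1},\qquad P_0=0 .
\]
The fresh signals and pools do not depend on the matrices $G_b$. Their formats depend only on reported information, which both receivers know.

A final block of length $O(n)$ carries $G_{J+1}P_J$ alone, so that both receivers learn $P_J$. They then decode backward. Knowing $P_b$, a receiver finds $P_{b-1}$ by Lemma~\ref{lem:hash}, with $u$ the received part of $U_b$. It subtracts $G_bP_{b-1}$ and decodes its sub-message of block $b$.

We bound each error probability assuming that $P_b$ is correct, and take a union bound over the blocks. Letting $n\to\infty$ and then $J\to\infty$ removes the rate loss of the final block. It remains to specify $U_b$ and $P_b$. Below, $W_1$ and $W_2$ denote the sub-messages of one block.

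\subsection{Case A: Blind Transmitter under DD}

\step{Fresh signal:} Run two streams simultaneously and add them. Stream $i$ sends the bits of $W_i$ in order, repeating each until at least one receiver gets the slot. It sends zeros once it finishes, which happens within the block because $R_i<p_{12}$. Each message bit thus occupies exactly one slot that somebody receives.

\step{Pool:} For $i=1,2$, include the bits of $W_i$ whose slot was received by $\Rx_{\bar i}$. There are $nR_ip_{\bar i}/p_{12}$ of them. No cache indices are used.

\step{Decoding:} By symmetry, consider $\Rx_1$. Given $P_b$, it knows the second stream in every slot it received. It also knows the first stream there, except in slots that it alone received. In $P_{b-1}$ it lacks the bits of user~1 and the uncached bits of user~2. Hence
\[
\log|\mathcal{U}|=nR_1\frac{p_{12}-p_2}{p_{12}},\qquad
\log|\mathcal{V}|=nR_1\frac{p_2}{p_{12}}+n\epsilon_1R_2\frac{p_1}{p_{12}} .
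\]
The sum is $n(R_1+\epsilon_1R_2p_1/p_{12})$, which is below $np_1$ by \eqref{eq:RD}. So $\Rx_1$ recovers $P_{b-1}$. It then reads the bits of $W_1$ that it alone received, and all the others are in $P_b$. This proves Case~A.

\subsection{Case B: One Silent Receiver}

Suppose the transmitter knows $E_1$ and the past states of $\Rx_1$, and nothing about $\Rx_2$ beyond its statistics. Split $W_2$ into the part $K$ cached at $\Rx_1$ and the remainder $\bar K$, which has $n\epsilon_1R_2$ bits.

\step{Fresh signal:} Segment~a sends the bits of $W_1$, repeating each until $\Rx_1$ receives it, as in~\cite{LWV,VLWL}. This takes $nR_1/p_1$ slots. Segment~b occupies the last $t_b=\lceil n(\epsilon_1R_2+\gamma)/p_{12}\rceil$ slots and carries random linear combinations of $\bar K$. The segments are disjoint because $R_1/p_1+\epsilon_1R_2/p_{12}<1$. The remaining slots carry zeros.

\step{Pool:} Include $K$ and the $p_1t_b$ fresh symbols of Segment~b whose slots were received by $\Rx_1$.

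\step{Decoding at $\Rx_1$:} Given $P_b$, only the bits of $W_1$ are unknown in the received part of $U_b$. The part $K$ of the previous pool is cached. Thus
\[
\log|\mathcal{U}|+\log|\mathcal{V}|\le nR_1+p_1t_b=n\Big(R_1+\epsilon_1\frac{p_1}{p_{12}}R_2+O(\gamma)\Big)<np_1 .
\]
After recovering $P_{b-1}$, it reads $W_1$ from Segment~a.

\step{Decoding at $\Rx_2$:} A bit of $W_1$ reaches this receiver at least once with probability $p_2/p_{12}$. An uncached bit contributes one unknown, however often it is heard. In Segment~b, the unknown symbols are the $(p_{12}-p_1)t_b$ that $\Rx_2$ alone received. Therefore
\[
\log|\mathcal{U}|\le n\epsilon_2R_1\frac{p_2}{p_{12}}+(p_{12}-p_1)t_b,\qquad
\log|\mathcal{V}|\le n(1-\epsilon_1)R_2+p_1t_b .
\]
The sum is $n(\epsilon_2R_1p_2/p_{12}+R_2+\gamma)<np_2$, so $\Rx_2$ recovers $P_{b-1}$. It has $K$ from $P_b$. Its own slots and $P_b$ together supply $p_{12}t_b$ random combinations of $\bar K$. This exceeds the length of $\bar K$ by $n\gamma$, so $\bar K$ is decoded too.

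Three exceptional cases remain. If $\epsilon_1\in\{0,1\}$, then $E_1$ is deterministic and the above protocol applies. If $\delta_2=0$, the states of $\Rx_2$ are deterministic and Case~A applies. If $\delta_1=0$, then $\RD=\RN$ and Case~C applies. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the Linear Bounds in Theorem~\ref{thm:lin}}\label{sec:lin}

\step{Achievability:} The seed that repeats one bit $d$ times has $A_f=\epsilon_2(1-\delta_2^d)$ and $B_f=\delta_1^d$. Thus $\kappa_f\le\kappa_d$ and $\rho_f=\rho_d$, and Theorem~\ref{thm:seed} applies. For $d=1$ we have $\rho_1=p_1$ and $\kappa_1=\lambda(\epsilon_2+\delta_1(1-\epsilon_2))$.

\step{Converse:} By Theorem~\ref{thm:seed}, we must show that $\kappa_f\ge\kappa_d$ for every linear seed. We use convexity of $F$ along curves on which channel symbols are gradually exchanged for cached bits. The Hessian formula below is that of~\cite{DRY}. What we add is a choice of curves on which each of its terms is nonnegative because an exponent is an integer.

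\begin{lemma}\label{lem:path}
For a linear seed and each integer $j\ge0$, the function
\[
\phi(\tau)=F\Big(\tau,\Big(\frac{\delta_1}{1-\tau}\Big)^{j}\Big)
\]
is convex on $[0,p_1]$.
\end{lemma}

\begin{proof}
Consider the indexed family consisting of the $N$ linear forms of the seed and the $k$ coordinate forms. Form a random subfamily $\mathcal{O}$ by omitting each member $e$ independently with probability $\pi_e(\tau)$. Take $\pi_e=1-\tau$ for a seed form and $\pi_e=(\delta_1/(1-\tau))^j$ for a coordinate form. Then $\phi=k-\E\operatorname{rank}\mathcal{O}$, which is multilinear in the variables $\pi_e$.

Among the members outside the span of $\mathcal{O}$, write $e\sim e'$ if they agree modulo that span. Taking first and second differences of the rank gives, for $e\ne e'$,
\[
\pi_e\frac{\partial\phi}{\partial\pi_e}=\Pr(e\notin\operatorname{span}\mathcal{O}),\qquad
\pi_e\pi_{e'}\frac{\partial^2\phi}{\partial\pi_e\,\partial\pi_{e'}}=\Pr(e,e'\notin\operatorname{span}\mathcal{O},\ e\sim e').
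\]
For an equivalence class $C$, put $\pi_C=\prod_{e\in C}\pi_e$. The chain rule now reads
\[
\phi''=\E\sum_C\Big[\sum_{e\in C}\frac{\ddot\pi_e}{\pi_e}+\sum_{\substack{e,e'\in C\\ e\ne e'}}\frac{\dot\pi_e\dot\pi_{e'}}{\pi_e\pi_{e'}}\Big]=\E\sum_C\frac{\ddot\pi_C}{\pi_C},
\]
where dots denote derivatives in $\tau$. Each $\pi_C$ is a positive constant times $(1-\tau)^r$ for some integer $r$, possibly negative. Therefore $\ddot\pi_C/\pi_C=r(r-1)/(1-\tau)^2\ge0$.
\end{proof}

Put $y_j=(\delta_1/\delta_2)^j$. Since $p_2=\lambda p_1$, the lemma and \eqref{eq:seedF} give
\begin{equation}\label{eq:knots}
F(p_2,y_j)\le\lambda B_f+(1-\lambda)\delta_1^jk .
\end{equation}
Consider the affine function $g(y)=y\delta_2^d-\lambda\delta_1^d$. Using $\delta_2-\lambda\delta_1=1-\lambda$, we find $g(y_j)=(1-\lambda)\delta_1^j$ for both $j=d$ and $j=d-1$.

By the choice of $d$, we have $y_d\le\epsilon_2<y_{d-1}$. Convexity of $F$ in $y$ and \eqref{eq:knots} therefore yield $F(p_2,\epsilon_2)\le\lambda B_f+g(\epsilon_2)k$. By \eqref{eq:seedF}, this says
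\[
\frac{A_f+\lambda B_f}{k}\ge\epsilon_2-g(\epsilon_2)=\kappa_d .
\]
Also $g(\epsilon_2)\ge g(y_d)>0$, so $\epsilon_2>\kappa_d$. Hence $\kappa_f\ge\kappa_d$, which proves Theorem~\ref{thm:lin}.

\section{Conclusion}\label{sec:end}

We determined exactly when unknown cache indices reduce the capacity region of the two-user broadcast erasure channel. Outside degenerate cases, no indices are needed with full feedback. With one-sided feedback, those of the reporting receiver are needed. With no feedback, those of the weaker receiver are needed.

Where a loss occurs, its exact size for general codes remains open, and we have not evaluated the constants $\eta$. Without feedback, Theorem~\ref{thm:nonlin} shows that any single-letter answer must account for nonlinear codes. We do not know whether \eqref{eq:lin1} holds for all codes when $\delta_1\le\epsilon_2\delta_2$. The linear region for $d\ge2$ and $R_1>\rho_d$ is also undetermined.

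\appendices

\section{Proof of Theorem~\ref{thm:nonlin}: A Quadratic Seed}

Here $p_1=2s$, $p_2=s$, $\lambda=\frac12$ and $d=3$. Also $z:=1-\epsilon_2=3s+O(s^3)$. The optimal linear cost is
\begin{equation}\label{eq:six}
\kappa_3=\epsilon_2-\tfrac12(1-2s)^3=\tfrac12-6s^2+O(s^3).
\end{equation}

Take $k=14$, and let $X=f(W)$ list the $91$ products $w_aw_b$ with $a<b$. For distinct $a,b,c$, direct calculation gives
\begin{align*}
I_1&:=I(w_aw_b;w_a)=\tfrac32-\tfrac34\log3=0.31127\ldots,\\
I_2&:=I(w_aw_b;w_aw_c)=1-\tfrac32\log3+\tfrac58\log5=0.07376\ldots.
\end{align*}
Products with disjoint index pairs are independent, and a product is independent of the bits not in it. Each bit lies in $13$ products, so $k\binom{13}2=78k$ unordered pairs of products share a bit. Expanding the following polynomials at the origin gives
\begin{align*}
I(W;X_{[x]})&=91H(w_1w_2)\,x-78kI_2\,x^2+O(x^3),\\
I(X_{[x]};W_{[z]})&=13kI_1\,xz+O\big(xz(x+z)\big).
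\end{align*}
Now use $B_f=k-I(W;X_{[2s]})$ and $A_f=I(W;X_{[s]})-I(X_{[s]};W_{[z]})$. The terms of order $s$ in $A_f+\lambda B_f$ cancel, leaving
\[
\kappa_f\le\frac{A_f+\lambda B_f}k=\tfrac12-(39I_1-78I_2)s^2+O(s^3).
\]
Since $39I_1-78I_2>6.38$, comparison with \eqref{eq:six} shows that $\kappa_f<\kappa_3$ for small $s$. For $0<R_1\le\min\{\rho_f,s\}$, the pair $(R_1,p_2-\kappa_fR_1)$ lies in $\mathcal{R}(f)$ and violates \eqref{eq:lin}.

\section{Proof of Theorem~\ref{thm:packet}}

The protocol for Theorem~\ref{thm:seed} applies to seeds that map $k$ packets to $N$ packets. The random matrices act on the individual bits, and $A_f$ and $B_f$ are measured in units of $L$ bits. All counts in its analysis are simply multiplied by $L$.

Take $k=L$ and $N=\lceil L/p_1\rceil$, and let $\Gamma$ be an $N\times L$ binary matrix. Encode each message packet separately with $\Gamma$. Output packet $t$ collects the $t$th symbols of these $L$ codewords. A cached packet removes its own codeword completely, so $A_f\le\epsilon_2p_2N$.

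Let $\mathcal{S}$ be the set of rows received by $\Rx_1$. Then $B_f=\E\log|\ker\Gamma_{\mathcal{S}}|$. For uniformly random $\Gamma$ and fixed $\mathcal{S}$, the expected kernel size is at most $1+2^{L-|\mathcal{S}|}$. The size $|\mathcal{S}|$ has mean at least $L$ and variance at most $L+1$. By Jensen's inequality, some $\Gamma$ satisfies
\[
B_f\le1+\E(L-|\mathcal{S}|)^+\le1+\sqrt{L+1}\le3\sqrt L .
\]
It follows that
\[
\kappa_f\le\lambda\Big(\epsilon_2+\frac4{\sqrt L}\Big),\qquad \rho_f\ge\frac{p_1}{1+4/\sqrt L}.
\]
Every $(R_1,R_2)\in\RN$ has $R_1\le p_1$, and hence $\kappa_fR_1+R_2\le p_2(1+4/\sqrt L)$. Dividing the pair by $1+4/\sqrt L$ places it in $\mathcal{R}(f)$.

\end{document}
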